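# Constant local degrees without class field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Kisilevsky and Sonn, every global field has, for each $n$, an abelian extension of exponent $n$ whose local degrees are $n$ at the finite primes and $\gcd(n,2)$ at the real primes. We give a short proof using weak approximation, Kummer and Artin–Schreier–Witt theory, and corestriction. It needs no class field theory, no density theorem, and no information about class groups or units.

## 1. Introduction

For a field $K$, write $Br_n(K)$ for the group of Brauer classes killed by $n$, and $Br(L/K)$ for the group of classes split by an extension $L$. Aljadeff and Sonn [1] asked when $Br_n(K)=Br(L/K)$ for some algebraic $L/K$, and showed that this holds for $K=\mathbb Q$ and squarefree $n$. Over a global field it is enough to find a Galois extension with local degree $n$ at all finite primes and $\gcd(n,2)$ at all real primes. Kisilevsky and Sonn [4] found one when $K$ is Galois over $\mathbb Q$ with class number prime to $n$. Popescu [11] treated function fields under a restriction on $n$ which allows all powers of the characteristic. The remaining cases were settled by Kisilevsky and Sonn in [5], using ray class fields, the Grunwald–Wang theorem and Chebotarev's theorem.

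The simplest earlier proof known to us is due to Chi, Liao and Tan [2]. It uses the existence theorem of class field theory, class groups and $S$-units, and Chebotarev's theorem. It also needs a separate construction for the real primes and, when the characteristic divides $n$, the local Leopoldt theorem for function fields.

Here we prove the full theorem (Theorem 5.1) without any of these tools. As in [2] and [5], we take $n=\ell^r$ and build a tower, correcting one local degree at each step. As in [2], the induction hypothesis is only that the exponent and the local degrees divide $n$. The difference lies in the step. The earlier proofs locate a single auxiliary prime which splits in the field already built, and then produce a class field ramified there. But any number of new ramified primes is harmless, provided they split. If $F=K(\theta)$ is Galois over $K$ and $t\in K$, then the zeros of $t+\theta$ lie over split primes automatically, apart from a fixed finite set. So we take a Kummer character over $F$ defined by a quotient of two such elements, and corestrict it to $K$.

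The ingredients have precedents. The remark about $t+\theta$ is classical; see Lenstra and Stevenhagen [6] for algebraic substitutes for Chebotarev's theorem based on primes of degree one. Approximating Kummer and Witt generators is the method of the algebraic proofs of the Grunwald–Wang theorem [7, 8, 12], and corestriction appears in that setting in [3, Corollary 2.4]. The use of a cyclotomic tower in the role of the unramified one is borrowed from Neukirch [9].

Section 2 constructs the characters. Section 3 treats $\ell\ne\operatorname{char}K$, and Section 4 treats $\ell=\operatorname{char}K$. Section 5 passes to general $n$ and deduces the statement on Brauer groups. Only that last deduction uses the local–global description of $Br(K)$.

## 2. An approximation lemma

Primes are finite unless stated otherwise, and are identified with their valuations. Let $F/K$ be a finite Galois extension of global fields and $S$ a nonempty finite set of primes of $K$. Let $T$ be the set of primes of $K$ outside $S$ which do **not** split completely in $F$.

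**Lemma 2.1.** *The elements of $F^*$ that are units at all primes over $T$ are dense in $\prod_{w\mid S}F_w$.*

*Proof.* By weak approximation it suffices to approximate a given $c\in F^*$. Choose $\theta\in F^*$ with $K(\theta)=K(c\theta)=F$. This is possible because $K$ is infinite and $\theta$ has only to avoid finitely many proper $K$-subspaces of $F$. Let $B$ be the finite set of primes in $T$ lying under a zero or pole of one of the nonzero elements
$$x,\quad \sigma x-x\qquad\bigl(x\in\{\theta,c\theta\},\ \ 1\ne\sigma\in \operatorname{Gal}(F/K)\bigr).$$
By weak approximation, choose $t\in K$ very small at the primes of $S$ and very large at those of $B$, and put
$$b=\frac{t+c\theta}{t+\theta}.$$
Then $b$ is as close as we wish to $c$ over $S$. Over $B$ it is close to $1$, hence a unit.

Let $w$ lie over $T\setminus B$. If $w(t)<0$, the numerator and denominator both have valuation $w(t)$. If $w(t)\ge0$, both are integral at $w$, and we claim that both are units. By the definition of $T$, some $\sigma\neq1$ fixes $w$. If $w(t+x)>0$ for $x=\theta$ or $x=c\theta$, then also $w(t+\sigma x)>0$. Hence $w(\sigma x-x)>0$, contrary to the definition of $B$. In both cases $w(b)=0$. ∎

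Fix a prime number $\ell$ and put $n=\ell^r$, $r\geq 1$. By convention, a function field has no primes over $\ell$. For a field $k$ with absolute Galois group $G_k$, let $X(k)$ be the group of continuous characters $G_k\to\mathbb Z/n$. Each of them cuts out a cyclic extension whose degree is its order. The restriction of $\chi\in X(K)$ to a completion $K_v$ is written $\chi_v$.

For a finite Galois extension $k'/k$, corestriction is composition with the transfer $G_k^{ab}\to G_{k'}^{ab}$. It applies to characters with values in $\mathbb Z/n$ or in $\mathbb Z_\ell$, and it commutes with reduction mod $n$. We use two of its standard properties [10, Ch. I, §5]. The first is $\operatorname{cor}\circ\operatorname{res}=[k':k]$. The second is the double coset formula, which for $\psi\in X(F)$ reads
$$(\operatorname{cor}_{F/K}\psi)_v=\sum_{w\mid v}\operatorname{cor}_{F_w/K_v}\psi_w. \tag{1}$$

Suppose that a surjection $\lambda:G_k\to\mathbb Z_\ell$ cuts out the field $Z$, and let $f=[k'\cap Z:k]$. Then $\operatorname{res}\lambda=f\lambda'$, where $\lambda':G_{k'}\to\mathbb Z_\ell$ is a surjection cutting out $k'Z$. Applying $\operatorname{cor}$ and cancelling $f$ gives
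$$\operatorname{cor}\lambda'=[k'Z:Z]\,\lambda. \tag{2}$$
In particular, let $k$ be a local field and $Z$ its unramified $\mathbb Z_\ell$-extension. The unramified elements of $X(k')$ are the multiples of $\lambda'\bmod n$, so their corestrictions are unramified.

**Lemma 2.2.** *Assume that $\ell\ne\operatorname{char}K$, that $\mu_n\subset F$, and that $S$ contains the primes over $\ell$. Let $w$ be a prime of $F$ over some $q\in S$, and let $\varphi\in X(F_w)$. Then there is $\chi\in X(K)$ such that*

*(a) $\chi_q=\operatorname{cor}_{F_w/K_q}\varphi$;*

*(b) $\chi_v=0$ for all other $v\in S$;*

*(c) $\chi_v$ is unramified for all $v\in T$.*

*Proof.* Kummer theory identifies $X(k)$ with $k^*/k^{*n}$ for all fields $k\supseteq F$, compatibly with restriction. In each completion of $F$ the subgroup of $n$-th powers is open. At a prime not over $\ell$, units give unramified characters. So Lemma 2.1 provides $\psi\in X(F)$ which is $\varphi$ at $w$, zero at the other primes over $S$, and unramified over $T$. By (1) and the remark after (2), we may take $\chi=\operatorname{cor}_{F/K}\psi$. ∎

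## 3. Local degree $\ell^r$

**Theorem 3.1.** *If $n=\ell^r$ and $K$ is a global field of characteristic different from $\ell$, then some abelian extension $L/K$ of exponent $n$ has local degree $n$ at all finite primes. When $\ell=2$ it can be chosen to contain $\sqrt{-1}$, and so to have local degree $2$ at all real primes.*

*Proof.* Put $M_0=K(\sqrt{-1})$ if $\ell=2$, and $M_0=K$ otherwise. Call a finite abelian extension $M/K$ *admissible* if it contains $M_0$ and its exponent and all its local degrees divide $n$. The field $M_0$ is admissible.

**Lemma 3.2.** *Let $M$ be admissible and $q$ a prime of $K$. There is an admissible $M'\supseteq M$ with local degree $n$ at $q$. If $q$ is unramified in $M$ and does not lie over $\ell$, then $M'$ can be taken of exponent exactly $n$.*

*Proof.* Let $F=M(\mu_n)$ and fix a prime $w$ of $F$ over $q$. Write $k=K_q$ and $M_w=Mk\subseteq F_w$.

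A local field has only finitely many roots of unity, so $\operatorname{Gal}(k(\mu_{\ell^\infty})/k)$ is an infinite closed subgroup of $\mathbb Z_\ell^*$. The fixed field $Z$ of its torsion subgroup is the cyclotomic $\mathbb Z_\ell$-extension of $k$. Put
$$e=[M_wZ:Z],\qquad m=[F_wZ:M_wZ].$$
Then $m$ is prime to $\ell$. Indeed, $G_{M_wZ}$ acts on $\mu_{\ell^\infty}$ through the torsion subgroup of $\mathbb Z_\ell^*$. For odd $\ell$ this subgroup has order $\ell-1$. For $\ell=2$ it is $\{\pm1\}$, and $-1$ is excluded because $\sqrt{-1}\in M$.

Choose a surjection $\lambda:G_k\to\mathbb Z_\ell$ cutting out $Z$, and let $\lambda'$ be as in (2), with $k'=F_w$. Let $S$ consist of $q$, the primes over $\ell$, and the primes ramified in $M$. Apply Lemma 2.2 with $\varphi=\lambda'\bmod n$. Let $C/K$ be the cyclic extension cut out by the resulting $\chi$, and put $M'=MC$. This is an abelian extension of exponent dividing $n$. We check its local degree at each prime $v$.

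* Let $v=q$. Since $e\,[M_w\cap Z:k]=[M_w:k]$ divides $n$, the field $M_w\cap Z$ lies in the layer $Z'$ of $Z/k$ of degree $n/e$. Hence $[M_wZ':Z']=e$. By (2), $\chi_q=em\lambda\bmod n$, and this character cuts out $Z'$. The local degree is therefore $[M_wZ':k]=e\cdot(n/e)=n$.
* If $v\in S\setminus\{q\}$, then $v$ splits completely in $C$. The local degree is that of $M$, which divides $n$.
* If $v\notin S$ splits completely in $F$, then it does so in $M$. The local degree is that of $C$, which divides $n$.
* Every other $v$ is unramified in both $M$ and $C$. Its decomposition group in $M'$ is cyclic, so its order divides $n$.

Finally, suppose that $q$ is unramified in $M$ and not over $\ell$. Then $Z$ is the unramified $\mathbb Z_\ell$-extension of $k$, and it contains $M_w$. Thus $e=1$ and $\chi$ has order $n$. ∎

Enumerate the primes of $K$ as $q_1,q_2,\dots$, with $q_1$ unramified in $M_0$ and not over $\ell$. Lemma 3.2 gives admissible fields $M_0\subseteq M_1\subseteq M_2\subseteq\cdots$ such that $M_i$ has local degree $n$ at $q_i$ and $M_1$ has exponent $n$. By admissibility, neither number can grow further up the tower. So $L=\bigcup M_i$ has the required properties. ∎

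## 4. The case $\ell=\operatorname{char}K$

**Theorem 4.1.** *If $n=\ell^r$ and $K$ is a global field of characteristic $\ell$, then some abelian extension $L/K$ of exponent $n$ has local degree $n$ at all primes.*

*Proof.* The conclusion of Lemma 2.2 now holds for every finite Galois $F/K$. To see this, replace Kummer theory by the Artin–Schreier–Witt isomorphism
$$X(k)\cong W_r(k)/\wp W_r(k),\qquad \wp=\mathrm{Frob}-1,$$
where $W_r$ denotes Witt vectors of length $r$. It holds for all fields of characteristic $\ell$ and is compatible with restriction [10, Ch. VI, §1].

Over a local field $k$, the subgroup $\wp W_r(k)$ is open: a vector $x$ with coordinates in the maximal ideal equals $\wp(-\sum_{j\ge0}\mathrm{Frob}^jx)$. A vector $x$ with integral coordinates gives an unramified character, since $\wp y=x$ is a succession of equations $y_i^\ell-y_i=a_i$ with $a_i$ integral. Applying Lemma 2.1 to each of the $r$ coordinates therefore gives $\psi$ as before, and again we take $\chi=\operatorname{cor}\psi$.

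Now run the proof of Theorem 3.1 with $M_0=K$. In Lemma 3.2 take $F=M$, and let $Z$ be the unramified $\mathbb Z_\ell$-extension of $K_q$. Then $m=1$, and the argument from the choice of $\lambda$ onward is unchanged. ∎

## 5. General $n$ and the Brauer group

**Theorem 5.1.** *Every global field $K$ has, for each $n\ge1$, an abelian extension $L$ of exponent $n$ with local degree $n$ at all finite primes and $\gcd(n,2)$ at all real primes. For this extension, $Br(L/K)=Br_n(K)$.*

*Proof.* For each prime power $\ell^r$ exactly dividing $n$, take the field given by Theorem 3.1 or 4.1, and let $L$ be the composite. The Galois groups are pro-$\ell$ for distinct $\ell$, so the exponents multiply, and so do the local degrees. This proves the first assertion.

For the second, recall the Albert–Brauer–Hasse–Noether theorem [10, Ch. VIII, §1]. A class $\alpha\in Br(K)$ has local invariants $\operatorname{inv}_v\alpha\in\mathbb Q/\mathbb Z$, additive in $\alpha$. Almost all of them vanish, those at complex primes vanish, and those at real primes are killed by $2$. A finite Galois extension $E/K$, possibly $K$ itself, splits $\alpha$ if and only if $[EK_v:K_v]\operatorname{inv}_v\alpha=0$ for all $v$, finite or infinite.

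If $L$ splits $\alpha$, then so does a finite subextension. Its local degrees divide $n$, so all invariants of $n\alpha$ vanish, and $n\alpha=0$. Conversely, suppose that $n\alpha=0$. Choose a finite subextension $E$ having the same local degrees as $L$ at the finitely many $v$ with $\operatorname{inv}_v\alpha\ne0$. Then $E$ splits $\alpha$, and hence so does $L$. ∎

**Remark.** The tower can be started at any admissible field. So, for $n=\ell^r$, every admissible extension lies in one with the properties of Theorem 3.1 or 4.1.
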